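\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\CS}{\mathcal{C}}
\newcommand{\Ce}{\mathcal{C}_{\mathrm{even}}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\alt}{\operatorname{alt}}

\begin{document}

\title{Expansion condition for Hamilton-generated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CS(G)$ be the cycle space of an $n$-vertex graph $G$, and let $\CS_k(G)$ be the span of its cycles of length $k$. The graph is Hamilton-generated when $\CS_n(G)=\CS(G)$. Christoph, Nenadov and Petrova (J. Combin. Theory Ser. B, 2026) proved this property for pseudorandom graphs of odd order and at least logarithmic degree, and suggested that a much weaker pseudorandomness assumption might suffice. We prove that there is an absolute constant $C$ such that every $C$-expander of large odd order is Hamilton-generated. This confirms their suggestion at every density, and it covers all $(n,d,\lambda)$-graphs in which $d/\lambda$ exceeds an absolute constant, including those of bounded degree. More generally, a large $C$-expander satisfies $\CS_k(G)=\CS(G)$ for every odd $k$ with $8\log_2 n\le k\le n$, and this range is optimal up to the constant $8$. We also determine the integer lattices generated by its Hamilton cycles, with and without orientations. The proof combines parity-switchers with a linking lemma that preserves expansion with respect to two deleted sets at once.
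\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. We regard edge sets as vectors in $\mathbb{F}_2^E$, so that addition is symmetric difference. The cycles of $G$ span its \emph{cycle space} $\CS(G)$. We write $\CS_k(G)$ for the span of the cycles of length $k$, and $\Ce(G)$ for the subspace of those members of $\CS(G)$ that have an even number of edges. If $\CS_n(G)=\CS(G)$, then $G$ is \emph{Hamilton-generated}. For even $k$ we have $\CS_k(G)\subseteq\Ce(G)$, so a non-bipartite Hamilton-generated graph has odd order. Logarithms are to the base $2$ unless written as $\ln$.

Several of the standard sufficient conditions for Hamiltonicity are known to make a graph of odd order Hamilton-generated. Alspach, Locke and Witte~\cite{ALW} proved this for connected Cayley graphs of abelian groups. Under Dirac's condition, Heinig~\cite{He1} obtained an asymptotic result, Christoph, Nenadov and Petrova~\cite{CNP} came within an additive constant, and Hou and Yin~\cite{HY} obtained the exact result for large $n$. For the binomial random graph, Hefetz and Krivelevich~\cite{HK1} found the sharp threshold, improving on~\cite{He2,CNP}, and Zhang, Sun and Cheng~\cite{ZSC} proved the hitting time version.

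Less is known about deterministic conditions for sparse graphs. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, $d\ge1$, in which all adjacency eigenvalues but the first have absolute value at most $\lambda$. For $0<p<1$, a graph is \emph{$(p,\beta)$-jumbled} if $|e(U)-p\binom{|U|}{2}|\le\beta|U|$ for every vertex set $U$.

\begin{thm}[Christoph, Nenadov and Petrova, \cite{CNP}]\label{thm:CNP}
There are $\varepsilon,K>0$ such that, for large odd $n$, every $(n,d,\lambda)$-graph with $d\ge K\ln n$ and $\lambda\le\varepsilon d/\ln n$ is Hamilton-generated.
\end{thm}

They deduced this from a theorem on $(p,\beta)$-jumbled graphs with $p\ge K\ln n/n$ and $\delta(G)\ge(1-\varepsilon)np$. That theorem requires $\beta\le\varepsilon np/\ln\ln n$, and also an edge between any two disjoint sets of size $\varepsilon n\ln\ln n/\ln n$. Directly after stating it, they raised the following possibility.

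\begin{prob}[\cite{CNP}]\label{prob}
Is there $\varepsilon>0$ such that a $(p,\beta)$-jumbled graph of large odd order $n$, with $p\ge K\ln n/n$, is Hamilton-generated as soon as $\delta(G)\ge(1-\varepsilon)np$ and $\beta\le\varepsilon np$?
\end{prob}

At the time it was open whether such a graph has even one Hamilton cycle. This is now known to follow from expansion alone. Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. A graph on $n\ge3$ vertices is a \emph{$c$-expander} if
\begin{itemize}
\item[(E1)] $|N(X)|\ge c|X|$ for every vertex set $X$ with $|X|<n/(2c)$, and
\item[(E2)] any two disjoint vertex sets of size at least $n/(2c)$ are joined by an edge.
\end{itemize}
A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a spanning path.

\begin{thm}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov, {\cite[Theorem 7.1]{DMMPS}}]\label{thm:DMMPS}
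For every sufficiently large $c$, every $c$-expander is Hamilton-connected.
\end{thm}

The general form of Problem~\ref{prob} is therefore whether expanders of odd order are Hamilton-generated. Using Theorem~\ref{thm:DMMPS}, Hefetz and Krivelevich~\cite{HK2} proved that a random $d$-regular graph of large constant degree asymptotically almost surely satisfies $\CS_n(G)=\CS(G)$ for odd $n$, and $\CS_{n-1}(G)=\CS(G)$ for even $n$. They also improved Theorem~\ref{thm:CNP} in the last section of that paper. Their argument for constant degree uses a special property of the random model, namely that a short path contains few neighbours of any vertex. To our knowledge, no earlier result covers all expanders, or all $(n,d,\lambda)$-graphs of bounded degree with $d/\lambda$ large.

We settle the general form of the problem, and we do so for all cycle lengths down to $O(\log n)$.

\begin{thm}\label{thm:main}
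There are constants $C$ and $n_0$ with the following property. If $G$ is a $C$-expander on $n\ge n_0$ vertices and $8\log n\le k\le n$, then
\[
\CS_k(G)=\begin{cases}\CS(G)&\text{if $k$ is odd},\\ \Ce(G)&\text{if $k$ is even}.\end{cases}
\]
In particular, $G$ is Hamilton-generated if $n$ is odd.
\end{thm}

The case $k=n$ extends from $\mathbb{F}_2$ to every abelian group $A$. An \emph{arc} of $G$ is an ordered pair $(u,v)$ with $uv\in E$, and a \emph{weighting} is a map $\varphi$ from the arcs to $A$. No relation between $\varphi(u,v)$ and $\varphi(v,u)$ is assumed. Call $\varphi$ \emph{separable} if there are $a,b\colon V\to A$ such that $\varphi(u,v)=a(u)+b(v)$ on every arc. The weight of a directed cycle is the sum of the weights of its arcs.

\begin{thm}\label{thm:weights}
Let $G$ be a $C$-expander on $n\ge n_0$ vertices, with $C$ and $n_0$ as above, and let $\varphi$ be a weighting with values in an abelian group. All directed Hamilton cycles of $G$ have the same weight if and only if $\varphi$ is separable.
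\end{thm}

For complete graphs and real weights, this is the classical description of the constant instances of the travelling salesman problem; see~\cite{GLS}. Our first corollary answers Problem~\ref{prob}, with no lower bound on $p$.

\begin{cor}\label{cor:pseudo}
There is $\varepsilon>0$ such that, for $n\ge n_0$, the conclusions of Theorems~\ref{thm:main} and~\ref{thm:weights} hold for every $n$-vertex $(p,\beta)$-jumbled graph with $\delta(G)\ge(1-\varepsilon)np$ and $\beta\le\varepsilon np$. In particular, they hold for every $(n,d,\lambda)$-graph with $\lambda\le\varepsilon d$.
\end{cor}

For the second corollary, fix an orientation of $G$. A \emph{flow} is a vector in $\mathbb{Z}^E$ for which inflow equals outflow at every vertex. Every directed cycle defines a flow with entries $0,\pm1$.

\begin{cor}\label{cor:lattice}
Let $G$ be a $C$-expander on $n\ge n_0$ vertices.
\begin{itemize}
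\item[(1)] A vector $f\in\mathbb{Z}^E$ is an integer combination of indicator vectors of Hamilton cycles if and only if $\sum_{e\ni v}f_e$ is the same even number for all $v\in V$.
\item[(2)] If $n$ is odd, every flow is a sum of directed Hamilton cycles. If $n$ is even, a flow $f$ is such a sum if and only if $\sum_e f_e$ is even.
\end{itemize}
\end{cor}

The analogue of (2) for Cayley graphs of abelian groups was studied by Locke and Witte~\cite{LW} and by Morris, Morris and Moulton~\cite{MMM}.

The range of $k$ in Theorem~\ref{thm:main} is optimal up to the constant $8$. Indeed, the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS} of a large fixed degree are $C$-expanders of girth $\Omega(\log n)$. The following examples, based on~\cite{He2} and~\cite{HY} respectively, show that neither (E1) nor (E2) can be omitted, even for Hamiltonian graphs.

\medskip
\noindent{\bf Construction A.} Fix a positive integer $c$ and a large odd $n$. Obtain $H_1$ from $K_{n-1}$ by adding a vertex of degree two. Obtain $H_2$ from $K_{(n+1)/2,(n-1)/2}$ by adding one edge inside each part.

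\begin{prop}
The graph $H_1$ satisfies {\rm(E2)} and $H_2$ satisfies {\rm(E1)}. Both are Hamiltonian, and neither is Hamilton-generated.
\end{prop}

\begin{proof}
Hamiltonicity and the first assertion are immediate; for $H_2$, note that $0<|X|<n/(2c)$ implies $|N(X)|\ge(n-1)/2\ge c|X|$. Let $e$ be an edge of $H_1$ at the added vertex. Every Hamilton cycle has an even number of edges other than $e$, whereas a triangle of $K_{n-1}$ has three. A Hamilton cycle of $H_2$ has one more edge inside the larger part than inside the smaller part. Hence it avoids the edge inside the smaller part, although that edge lies in a triangle.
\end{proof}

Our proof rests on the parity-switchers introduced in~\cite{CNP}. As in the structured cases of Hou and Yin~\cite{HY}, we treat each switcher as a linear constraint and combine these constraints until the parity of every edge is determined. In a general expander there is a new obstacle. A short cycle may contain the whole neighbourhood of another vertex, so not all short cycles can be put into switchers. We therefore use only paths and cycles whose deletion preserves expansion. The union of two such paths $P,P'$ with the same ends need not have this property. We get around this by constructing two further paths $Q,Q'$ simultaneously, so that each of $P\cup Q$, $Q\cup Q'$ and $Q'\cup P'$ is a cycle that does have it.

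\section{Tools and Lemmas}

For $X\subseteq V$, let $\Gamma(X)$ be the set of all vertices with a neighbour in $X$, so that $N(X)=\Gamma(X)\setminus X$. The length of a path $P$ is its number of edges, and $\In(P)$ is the set of its inner vertices.

Fix an integer $c_0\ge3$ such that every $c_0$-expander is Hamilton-connected, and put
\[
D=c_0+1,\qquad C=1000D.
\]
Throughout this section, $G=(V,E)$ is a $C$-expander on $n\ge n_0$ vertices. Let $m=\lceil n/(2C)\rceil$ and $h=\lceil\log m\rceil$, and let $\ell$ be the member of $\{2h+3,2h+5\}$ with $\ell\equiv1\pmod4$. For large $n_0$ we have
\[
m\le n/C,\qquad m\le 2^h<2m,\qquad 5\le\ell\le2\log n,\qquad 100\ell^2\le n.
\]
By (E2), if $|X|\ge m$ then fewer than $m$ vertices lie outside $X\cup N(X)$. Applying this to a subset of size $m$ gives
\begin{equation}\label{eq:large}
|\Gamma(X)|>n-2m\qquad\text{whenever }|X|\ge m.
\end{equation}

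\begin{defi}
A set $S\subseteq V$ is \textbf{$s$-removable} if $|\Gamma(X)\setminus S|\ge s|X|$ for every $X\subseteq V$ with $|X|<m$. Here $X$ is allowed to meet $S$. A subgraph is $s$-removable if its vertex set is.
\end{defi}

The property is preserved when we pass to a subset of $S$ or decrease $s$. By (E1), every set of at most six vertices is $(C-6)$-removable, and hence $81D$-removable.

\begin{lem}\label{lem:remove}
If $S$ is $D$-removable and $|S|\le2n/3$, then $G-S$ is Hamilton-connected.
\end{lem}

\begin{proof}
We check that $G-S$ is a $c_0$-expander. Its order $n'$ satisfies $n'/(2c_0)\ge n/(6c_0)\ge m$, so (E2) is inherited from $G$. Let $X\subseteq V\setminus S$ with $|X|<n'/(2c_0)$. If $|X|<m$, then $|N_{G-S}(X)|\ge(D-1)|X|=c_0|X|$. Otherwise
\[
|N_{G-S}(X)|\ge n'-|X|-m\ge n'-n'/c_0\ge n'/2\ge c_0|X|.\qedhere
\]
\end{proof}

The next lemma is our main tool. Its proof uses the tree-embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Ha}, together with the deletion of unused branches as in~\cite{FFP,DKN}. The new point is to run this method on two copies of $V$ at the same time. We stress that $S_1\cup S_2$ need not be removable.

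\begin{lem}[Linking Lemma]\label{lem:link}
Let $s$ be an integer with $4\le s\le C/30$, and let $S_1$ and $S_2$ be $3s$-removable sets. For $1\le i\le t$, let $x_i,y_i$ be distinct vertices of $S_1\cap S_2$, let $\tau(i)\in\{1,2\}$, and let $\ell_i\ge\ell$ be an integer. Suppose that every vertex lies in $\{x_i,y_i\}$ for at most two indices $i$, and that
\[
\max\{|S_1|,|S_2|\}+\sum_{i=1}^t\ell_i\le 2n/3.
\]
Then there are paths $Q_1,\dots,Q_t$ such that
\begin{itemize}
\item[(a)] $Q_i$ is an $x_i$-$y_i$-path of length $\ell_i$, and $\In(Q_i)\cap S_{\tau(i)}=\emptyset$;
\item[(b)] the sets $\In(Q_i)$ are pairwise disjoint;
\item[(c)] both $S_1\cup I$ and $S_2\cup I$ are $s$-removable, where $I=\bigcup_i\In(Q_i)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be the bipartite graph with parts $L=V\times\{1,2\}$ and $V$ in which $(x,j)$ is adjacent to $y$ exactly when $xy\in E$ and $y\notin S_j$. For $X\subseteq L$, put $X_j=\{x:(x,j)\in X\}$. Then
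\[
N_B(X)=(\Gamma(X_1)\setminus S_1)\cup(\Gamma(X_2)\setminus S_2).
\]
Let $M=8m+\sum_i\ell_i$. A \emph{configuration} is a set $F$ of at most $M$ edges of $B$, with at most one edge at each vertex of $V$ and at most two at each vertex of $L$. Let $U(F)$ be the set of vertices of $V$ covered by $F$, and define
\[
\sigma_F(X)=|N_B(X)\setminus U(F)|-\sum_{z\in X}\bigl(s+2-d_F(z)\bigr)\qquad(X\subseteq L).
\]
The first term is submodular in $X$ and the second is additive, so $\sigma_F$ is submodular. Call a configuration $F$ \emph{extendable} if $\sigma_F(X)\ge0$ whenever $|X|\le4m$.

Suppose that $|X|\le4m$ and $|X_j|\ge m$ for some $j$. By \eqref{eq:large}, every configuration $F$ satisfies
\begin{equation}\label{eq:slack}
\sigma_F(X)>n-2m-|S_j|-M-4(s+2)m\ge n/3-(4s+18)m>0,
\end{equation}
where the last step uses $4s+18\le9s\le0.3C$ and $m\le n/C$.

\begin{claim}\label{cl:delete}
The empty configuration is extendable, and so is every subset of an extendable configuration.
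\end{claim}

\begin{proof}
Let $|X|\le4m$, and choose $j$ with $|X_j|\ge|X|/2$. If $|X_j|\ge m$, then \eqref{eq:slack} applies. Otherwise $|N_B(X)|\ge3s|X_j|\ge(s+2)|X|$, because $s\ge4$. Thus $\emptyset$ is extendable.

Now delete an edge $zy$ from an extendable configuration, where $z\in L$. If $z\in X$, both terms in the definition of $\sigma_F(X)$ increase by one. If $z\notin X$, the first term does not decrease and the second is unchanged. So extendability is preserved.
\end{proof}

\begin{claim}\label{cl:add}
Let $F$ be extendable with $|F|<M$, and let $z\in L$ satisfy $d_F(z)\le1$. Then $F\cup\{zy\}$ is extendable for some $y\in N_B(z)\setminus U(F)$.
\end{claim}

\begin{proof}
Call $X\subseteq L$ \emph{tight} if $|X|\le4m$ and $\sigma_F(X)=0$. The empty set is tight, and by \eqref{eq:slack} every tight set has size less than $2m$. If $X$ and $Y$ are tight, then $|X\cup Y|<4m$ and
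\[
0\le\sigma_F(X\cup Y)\le\sigma_F(X)+\sigma_F(Y)-\sigma_F(X\cap Y)\le0,
\]
so $X\cup Y$ is tight. Hence the union $T$ of all tight sets not containing $z$ is tight. As $|T\cup\{z\}|\le2m$, we get
\[
0\le\sigma_F(T\cup\{z\})=\bigl|N_B(z)\setminus(U(F)\cup N_B(T))\bigr|-\bigl(s+2-d_F(z)\bigr).
\]
We can therefore choose $y\in N_B(z)\setminus(U(F)\cup N_B(T))$. Add $zy$ to $F$, and let $|X|\le4m$. If $z\in X$, then $\sigma_F(X)$ is unchanged. If $z\notin X$, it decreases only when $y\in N_B(X)$, and then by one. In that case $X\not\subseteq T$, so $X$ was not tight.
\end{proof}

We construct $Q_1,\dots,Q_t$ in turn, starting with $F=\emptyset$ and keeping $F$ extendable. After step $i$, the set $U(F)$ will be $\In(Q_1)\cup\dots\cup\In(Q_i)$.

In step $i$ we grow two rooted trees in $G$, one leaf at a time. The first consists of a path of length $\ell_i-2h-2\ge1$ from the root $x_i$, followed by a complete binary tree of depth $h$. The second consists of one edge from the root $y_i$, followed by a complete binary tree of depth $h$. To give a vertex $w$ a new child, we apply Claim~\ref{cl:add} with $z=(w,\tau(i))$, add the resulting edge $zy$ to $F$, and take $y$ as the child.

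Each new child lies outside the current set $U(F)$ and outside $S_{\tau(i)}$. In particular, it differs from all the prescribed ends, since these lie in $S_1\cap S_2$. A prescribed end is a root at most twice and receives one child each time. Any other vertex lies in at most one of the current trees and earlier paths, and has at most two children there. Also, the two trees have at most $\ell_i+8m$ edges in total, and step $i'<i$ leaves $\ell_{i'}-1$ edges in $F$. Hence the hypotheses of Claim~\ref{cl:add} hold whenever we apply it.

The two trees are vertex-disjoint, and each has $2^h\ge m$ vertices in its last level. By (E2), some edge of $G$ joins these two levels. This edge and the two branches leading to it form an $x_i$-$y_i$-path $Q_i$ of length
\[
(\ell_i-2h-2)+h+1+h+1=\ell_i.
\]
Delete from $F$ the edges that correspond to tree edges outside $Q_i$. By Claim~\ref{cl:delete}, $F$ remains extendable, and step $i$ is complete.

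Properties (a) and (b) hold by construction, and at the end $U(F)=I$. For $Y\subseteq V$ with $|Y|<m$ and $j\in\{1,2\}$, the inequality $\sigma_F(Y\times\{j\})\ge0$ gives $|\Gamma(Y)\setminus(S_j\cup I)|\ge s|Y|$. This proves (c).
\end{proof}

When we apply Lemma~\ref{lem:link} to a single set $S$, we mean that $S_1=S_2=S$.

\begin{lem}\label{lem:length}
Let $S$ be $3D$-removable with $|S|\le n/10$, and let $x,y\in S$ be distinct. For every integer $r$ with $\ell\le r\le n-|S|+1$, there is an $x$-$y$-path of length $r$ with no inner vertex in $S$.
\end{lem}

\begin{proof}
If $r\le n/2$, apply Lemma~\ref{lem:link} to $S$ with $s=D$. Suppose that $r>n/2$, and put $\rho=n-|S|+1-r$. Then $0\le\rho\le\lfloor n/2\rfloor-1$. Lemma~\ref{lem:link} gives an $x$-$y$-path of length $\lfloor n/2\rfloor$ whose interior $I$ is disjoint from $S$ and for which $S\cup I$ is $D$-removable. Choose $I'\subseteq I$ of size $\rho$, and let $S'=(S\setminus\{x,y\})\cup I'$. The graph $G-S'$ has $r+1$ vertices, and by Lemma~\ref{lem:remove} it has a spanning $x$-$y$-path.
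\end{proof}

The two traversals of the parity-switcher of~\cite{CNP,HY} pass through some of its paths in opposite directions. Since our weightings need not be symmetric, we use a variant that keeps all directions.

\begin{defi}[Oriented parity-switcher]
Let $q\ge3$ be odd, and let $Z=x_0y_0x_1y_1\dots x_{q-1}y_{q-1}x_0$ be a cycle, with indices taken modulo $q$. An \textbf{oriented parity-switcher} on $Z$ consists of $Z$ and vertex-disjoint paths $P_0,\dots,P_{q-1}$ of length at least two, where $P_i$ runs from $y_i$ to $x_{i+2}$.
\end{defi}

Direct each $P_i$ from $y_i$ to $x_{i+2}$. If we add the arcs $(x_i,y_i)$, we travel from $x_i$ to $x_{i+2}$ for each $i$. Since $q$ is odd, this gives a single directed cycle $H$ through all vertices of the switcher. If instead we add the arcs $(x_{i+1},y_i)$, we travel from $x_{i+1}$ to $x_{i+2}$, and again obtain a single directed cycle $H'$ through all these vertices. The symmetric difference of $E(H)$ and $E(H')$ is $E(Z)$. For any weighting $\varphi$, the cycles $H$ and $H'$ have equal weights if and only if
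\begin{equation}\label{eq:balance}
\sum_{i=0}^{q-1}\varphi(x_i,y_i)=\sum_{i=0}^{q-1}\varphi(x_{i+1},y_i).
\end{equation}

A \emph{switching cycle} is a $9D$-removable cycle of length $2q$, where $q$ is odd and $3\le q\le3\ell$.

\begin{lem}\label{lem:switch}
Let $Z=x_0y_0\dots x_{q-1}y_{q-1}x_0$ be a switching cycle, and let $k$ be an integer.
\begin{itemize}
\item[(1)] If $n/2\le k\le n$, there is an oriented parity-switcher on $Z$ with exactly $k$ vertices.
\item[(2)] If $8\log n\le k\le n$, then $E(Z)\in\CS_k(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{lem:link} to $V(Z)$ with $s=3D$, to join $y_i$ to $x_{i+2}$ by a path $P_i$ of length $\ell$ for $1\le i\le q-1$. The set $S=V(Z)\cup\bigcup_{i=1}^{q-1}V(P_i)$ is $3D$-removable, and $|S|\le6\ell+3\ell^2\le n/10$. Lemma~\ref{lem:length} gives a $y_0$-$x_2$-path $P_0$ of length $k-|S|+1$ with no inner vertex in $S$. This completes the switcher.

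(2) If $k\ge n/2$, then by (1) the set $E(Z)$ is the sum of two $k$-cycles. Suppose that $k<n/2$. Since $k-q\ge4\ell-3\ell=\ell$, Lemma~\ref{lem:length} joins two opposite vertices of $Z$ by a path of length $k-q$ with no inner vertex on $Z$. Together with the two halves of $Z$, this path forms two $k$-cycles whose sum is $E(Z)$.
\end{proof}

It remains to show that the constraints coming from switching cycles are enough to determine a weighting up to vertex terms.

\begin{lem}\label{lem:separable}
Let $\varphi$ be a weighting with values in an abelian group $A$. If \eqref{eq:balance} holds for every switching cycle, in each of its labellings $x_0y_0\dots x_{q-1}y_{q-1}x_0$, then $\varphi$ is separable.
\end{lem}

\begin{proof}
For a path $P=w_0w_1\dots w_r$ of odd length, read from $w_0$ to $w_r$, put
\[
\alt(P)=\varphi(w_0,w_1)-\varphi(w_2,w_1)+\varphi(w_2,w_3)-\dots+\varphi(w_{r-1},w_r).
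\]
Thus the signs alternate, and every edge is directed from its end of even index to its end of odd index. Call a path \emph{admissible} if it is $27D$-removable and has length $1$ or $\ell$. Every edge is admissible. Any two distinct vertices $u,v$ are joined by an admissible path, by Lemma~\ref{lem:link} applied to $\{u,v\}$ with $s=27D\le C/30$.

\begin{claim}\label{cl:well}
If $P$ and $P'$ are admissible paths from $u$ to $v$, then $\alt(P)=\alt(P')$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:link} with $s=9D$, $S_1=V(P)$ and $S_2=V(P')$, taking the pair $(u,v)$ twice, with $\tau(1)=1$ and $\tau(2)=2$. We obtain internally disjoint paths $Q,Q'$ of length $\ell$ from $u$ to $v$, such that $\In(Q)$ avoids $P$ and $\In(Q')$ avoids $P'$. Hence
\[
P\cup Q,\qquad Q\cup Q',\qquad Q'\cup P'
\]
are cycles. With $I=\In(Q)\cup\In(Q')$, the first two lie in $S_1\cup I$ and the third lies in $S_2\cup I$. So all three are $9D$-removable. Each has length $\ell+1$ or $2\ell$, and both numbers are $2$ modulo $4$. They are therefore switching cycles. Labelling each of them with $x_0=u$, we obtain from \eqref{eq:balance} that $\alt(P)=\alt(Q)=\alt(Q')=\alt(P')$.
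\end{proof}

For distinct $u,v\in V$, let $g(u,v)$ be the common value in Claim~\ref{cl:well}. Since edges are admissible, $g$ agrees with $\varphi$ on all arcs.

\begin{claim}\label{cl:hex}
For any six distinct vertices $u_0,u_1,u_2,v_0,v_1,v_2$,
\[
g(u_0,v_0)+g(u_1,v_1)+g(u_2,v_2)=g(u_1,v_0)+g(u_2,v_1)+g(u_0,v_2).
\]
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:link} to the set of these six vertices with $s=27D$. For each $i$ modulo $3$, take a path $R_i$ from $u_i$ to $v_i$ and a path $R_i'$ from $u_{i+1}$ to $v_i$, all of length $\ell$. Their union is a $27D$-removable cycle of length $6\ell$. So the six paths are admissible, and their union is a switching cycle. As $\ell$ is odd, the vertices $u_i$ lie in one class of the bipartition of this cycle and the vertices $v_i$ lie in the other. With $x_0=u_0$, equation \eqref{eq:balance} becomes $\sum_i\alt(R_i)=\sum_i\alt(R_i')$.
\end{proof}

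\begin{claim}\label{cl:square}
For any four distinct vertices $u,u',v,v'$, we have $g(u,v)-g(u,v')=g(u',v)-g(u',v')$.
\end{claim}

\begin{proof}
For ordered pairs $\pi=(u,v)$ and $\pi'=(u',v')$ on four distinct vertices, put
\[
\Delta(\pi,\pi')=g(u,v)+g(u',v')-g(u,v')-g(u',v).
\]
This is symmetric in $\pi$ and $\pi'$. Let $\pi_i=(u_i,v_i)$, for $i=0,1,2$, be pairs on six distinct vertices. Claim~\ref{cl:hex}, with $v_0$ and $v_1$ interchanged, says that
\[
g(u_0,v_1)+g(u_1,v_0)+g(u_2,v_2)=g(u_1,v_1)+g(u_2,v_0)+g(u_0,v_2).
\]
Subtracting each side from $\sum_i g(u_i,v_i)$ gives $\Delta(\pi_0,\pi_1)=\Delta(\pi_0,\pi_2)$. Consequently, if $\pi,\pi',\omega,\omega'$ are pairwise disjoint, then
\[
\Delta(\pi,\pi')=\Delta(\pi,\omega)=\Delta(\omega',\omega).
\]
Since $n\ge12$, any two values of $\Delta$ can be compared in this way with a common third value. So $\Delta$ is a constant $\gamma\in A$. For five distinct vertices $u,u',u'',v,v'$, the definition gives
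\[
\Delta\bigl((u,v),(u',v')\bigr)+\Delta\bigl((u',v),(u'',v')\bigr)=\Delta\bigl((u,v),(u'',v')\bigr).
\]
Thus $\gamma+\gamma=\gamma$, and $\gamma=0$.
\end{proof}

By Claim~\ref{cl:square}, for any $v,v'\in V$ the difference $\theta(v,v')=g(u,v)-g(u,v')$ does not depend on $u\notin\{v,v'\}$. Fix $z\in V$ and put $b(v)=\theta(v,z)$. Choosing $u\notin\{v,v',z\}$ shows that $\theta(v,v')=b(v)-b(v')$. Hence, for each $u$, the element $g(u,v)-b(v)$ is the same for all $v\ne u$. Call it $a(u)$. Then $\varphi(u,v)=g(u,v)=a(u)+b(v)$ on every arc.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:weights}}

We keep the constants of Section 2. Note that $G$ is connected, by Lemma~\ref{lem:remove} with $S=\emptyset$. Also, $G$ has a $k$-cycle for every $k$ with $8\log n\le k\le n$, by Lemma~\ref{lem:length} applied to the ends of an edge with $r=k-1$. In particular, $G$ is not bipartite.

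Suppose that a separable weighting $\varphi(u,v)=a(u)+b(v)$ is symmetric. Then $b-a$ takes equal values at the ends of each edge, so it is a constant $\gamma$. In this case
\begin{equation}\label{eq:sym}
\varphi(u,v)=a(u)+a(v)+\gamma\qquad\text{for all }uv\in E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\subseteq E$ be orthogonal to $\CS_k(G)$; that is, every $k$-cycle has an even number of edges in $R$. Define a symmetric weighting with values in $\mathbb{F}_2$ by letting $\varphi(u,v)=1$ exactly when $uv\in R$. By Lemma~\ref{lem:switch}(2), every switching cycle has an even number of edges in $R$, which is \eqref{eq:balance}. By Lemma~\ref{lem:separable}, $\varphi$ has the form \eqref{eq:sym}. Every $F\in\Ce(G)$ has even degrees and even size, so in $\mathbb{F}_2$ we have
\[
|F\cap R|=\sum_{v\in V}d_F(v)a(v)+|F|\gamma=0.
\]
As $R$ was arbitrary, $\Ce(G)\subseteq(\CS_k(G)^\perp)^\perp=\CS_k(G)$.

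For even $k$ the reverse inclusion is trivial. For odd $k$, the space $\CS_k(G)$ also contains a $k$-cycle, which lies outside $\Ce(G)$. Since $\Ce(G)$ has codimension one in $\CS(G)$, we conclude that $\CS_k(G)=\CS(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
If $\varphi$ is separable, every directed Hamilton cycle has weight $\sum_v(a(v)+b(v))$. Conversely, suppose that all directed Hamilton cycles have the same weight. By Lemma~\ref{lem:switch}(1) with $k=n$, every labelled switching cycle extends to a spanning oriented parity-switcher. Its two directed cycles $H$ and $H'$ are Hamilton cycles, so \eqref{eq:balance} holds. By Lemma~\ref{lem:separable}, $\varphi$ is separable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pseudo}]
Take $\varepsilon=1/(20C)$. We show that the jumbled graph is a $C$-expander. For disjoint sets $X$ and $Y$, jumbledness gives
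\[
\bigl|e(X,Y)-p|X||Y|\bigr|\le2\beta(|X|+|Y|).
\]
If $|X|=|Y|=m$, then $e(X,Y)\ge pm(m-4\varepsilon n)>0$. This proves (E2). Suppose that $0<|X|<n/(2C)$ and $|N(X)|<C|X|$. Then
\[
(1-\varepsilon)np\le\frac{2e(X)+e(X,N(X))}{|X|}\le(C+1)p|X|+(2C+4)\beta<0.7np,
\]
a contradiction. This proves (E1). Finally, by the expander mixing lemma, an $(n,d,\lambda)$-graph is $(d/n,\lambda)$-jumbled.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
The stated conditions are clearly necessary. In each part, let $\Lambda\le\mathbb{Z}^E$ be the subgroup generated by the Hamilton cycles in the relevant sense, and let $A=\mathbb{Z}^E/\Lambda$. Write $[f]$ for the class of $f$ in $A$, and $\mathbf{1}_e$ for the unit vector of an edge $e$.

(1) Put $\varphi(u,v)=[\mathbf{1}_{uv}]$. Every directed Hamilton cycle has weight zero. By Theorem~\ref{thm:weights}, $\varphi$ has the form \eqref{eq:sym}, and then $2\sum_v a(v)+n\gamma=0$. If $\sum_{e\ni v}f_e=2t$ for all $v$, then $\sum_e f_e=tn$. Hence $[f]=2t\sum_v a(v)+tn\gamma=0$.

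(2) Put $\varphi(u,v)=[\mathbf{1}_{uv}]$ if $(u,v)$ agrees with the fixed orientation, and $\varphi(u,v)=-[\mathbf{1}_{uv}]$ otherwise. Again all directed Hamilton cycles have weight zero, so $\varphi(u,v)=a(u)+b(v)$. Since $\varphi(u,v)=-\varphi(v,u)$, the function $a+b$ takes opposite values at the ends of each edge. As $G$ is connected and not bipartite, $a+b$ is a constant $\gamma$ with $2\gamma=0$. Thus $\varphi(u,v)=a(u)-a(v)+\gamma$, and every flow $f$ satisfies $[f]=(\sum_e f_e)\gamma$. This is zero when $\sum_e f_e$ is even. Taking $f$ to be a directed Hamilton cycle gives $n\gamma=0$. So if $n$ is odd, then $\gamma=0$ and every flow lies in $\Lambda$. Finally, reversing a directed cycle negates its flow, so every member of $\Lambda$ is a sum of directed Hamilton cycles.
\end{proof}

\section{Concluding remarks}

We have shown that, with a larger constant, the expansion condition of~\cite{DMMPS} makes a large graph of odd order Hamilton-generated. Theorem~\ref{thm:DMMPS} is used only in Lemma~\ref{lem:remove}, and our constant $C$ is linear in the constant $c_0$ of that theorem. Cycle lengths $k<n/2$ do not need Theorem~\ref{thm:DMMPS} at all.

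Our argument works in the dual space, and we have not tried to find short representations. This suggests a quantitative question.

\begin{prob}
Are there constants $C$ and $t$ such that every cycle in a $C$-expander of odd order is the symmetric difference of at most $t$ Hamilton cycles?
\end{prob}

For a finite group, Theorem~\ref{thm:weights} decides when the Hamilton cycles take at least two weights. It would be interesting to know when they take all of them.

\begin{prob}
Let $p$ be an odd prime. Is there a constant $t=t(p)$ such that, for every $\mathbb{Z}_p$-weighting of a $t$-expander, either every element of $\mathbb{Z}_p$ is the weight of a directed Hamilton cycle, or the weighting becomes separable after the deletion of at most $t$ vertices?
\end{prob}

\end{document}
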